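\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\begin{center}
{\Large\bfseries\sffamily Charged scalar-tensor black holes with (approximate)\\ Anti-de Sitter asymptotics down to zero temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study static, spherically symmetric, charged black holes in shift-symmetric scalar-Gauss-Bonnet gravity with a negative cosmological constant, at finite coupling and by analytical methods. We consider solutions whose radial equations do not degenerate outside the horizon. For every coupling we prove a lower bound on the horizon radius which is strictly larger than the extremal Reissner-Nordstr\"om-AdS radius. For couplings below an explicit bound we classify the solutions: a black hole exists if and only if its horizon radius exceeds a threshold $r_0$, and it is then unique. The family extends beyond the boundary of the domain of existence found numerically. The additional black holes have a sphere of minimal area outside the horizon, so that Schwarzschild-like coordinates cannot describe them. At $r_0$ the temperature vanishes, an infinite $AdS_2\times S^2$ throat of radius $r_*$ forms, and the heat capacity tends to $4\pi\gamma^2/r_*^2$, where $\gamma$ is the coupling. A thermodynamically stable phase of small black holes therefore does exist.
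\end{abstract}

\section{Introduction}

A scalar field coupled to the Gauss-Bonnet term provides one of the simplest ways around the no-hair theorems. Black holes with such hair were constructed for a dilatonic coupling in \cite{Kanti} and for the linear, shift-symmetric coupling in \cite{SZ}. In both cases regularity of the horizon imposes a minimal size. With a negative cosmological constant $\Lambda$ the linearly coupled scalar grows logarithmically, and space-time is only approximately Anti-de Sitter (AdS) \cite{BHU,BAK}.

Brihaye and Hartmann \cite{BH} added an electric charge $Q$. They derived the regularity condition at the horizon and solved the equations numerically. All their solutions have a horizon radius $r_h$ larger than the radius $r_{ex}$ of the extremal Reissner-Nordstr\"om-AdS (RNAdS) black hole. Their domain of existence is bounded by the vanishing of a discriminant and by a line, $f_2=0$ in their notation, on which $d\phi/dr$ diverges at the horizon. They found no counterpart of the stable small black holes of the RNAdS family \cite{CEJM}.

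Later work on charged solutions with related couplings has been numerical or perturbative, see e.g.\ \cite{HS,HPR,EK,Zhang}. The closest result on the extremal limit is due to Lam, Horowitz and Yunes \cite{LHY}. For rotating, asymptotically flat black holes at leading order in the linear coupling, they found that the horizon value of the scalar diverges like the logarithm of the temperature, and that the extremal limit lies outside perturbative control. We are not aware of an existence proof for the solutions of \cite{BH}, or of a description of their zero temperature limit at finite coupling.

We supply both here. Let $\Lambda<0$, $Q\neq0$ and $\gamma\neq0$. The function $U(r)=1-\Lambda r^2-Q^2/(4r^2)$ vanishes at $r_{ex}$, and we define two further radii by
\begin{equation}\label{radii}
(r^4+2\gamma^2)\,U=\gamma^2rU'\ \ {\rm at}\ r=r_*\ ,\qquad r^4U=\gamma^2rU'\ \ {\rm at}\ r=r_f\ .
\end{equation}
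They are unique and obey $r_{ex}<r_*<r_f$. The line $f_2=0$ of \cite{BH} is $r_h=r_f$. With black holes defined as in Section 2, we prove the following.
\begin{itemize}
\item[(A)] {\it Every black hole has $r_h>r_*$.}
\item[(B)] {\it Every $r_h\geq r_f$ with $r_h^4\geq64\gamma^2(1-\Lambda r_h^2)$ is the radius of exactly one black hole.}
\item[(C)] {\it Suppose that
\begin{equation}\label{hyp}
4|\gamma Q|\leq r_{ex}^3\ .
\end{equation}
Then there is an $r_0\in(r_*,r_f)$ such that a black hole exists if and only if $r_h>r_0$. It is unique and depends smoothly on $r_h$. For $r_h<r_f$ the area of the spheres decreases away from the horizon, has one minimum, and then increases.}
\item[(D)] {\it Under (\ref{hyp}), the temperature obeys $T_H\to0$ as $r_h\to r_0$, and $dT_H/dr_h>0$ near $r_0$. The heat capacity computed from the Wald entropy tends to $4\pi\gamma^2/r_*^2$.}
\end{itemize}
Section 2 sets up the equations in a gauge which allows for a non-monotonic areal radius. Section 3 derives (A)--(D) in this order, and Section 4 discusses what remains open.

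\section{The model}

We use the action of \cite{BH},
\begin{equation}\label{action}
I=\int d^4x\sqrt{-g}\left[R-2\Lambda+\frac{\gamma}{2}\phi\,{\cal G}-\partial_\mu\phi\,\partial^\mu\phi-\frac14F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
where ${\cal G}$ is the Gauss-Bonnet term. Our radial coordinate is the proper distance $s$, and a dot denotes $d/ds$. The metric is $-A(s)^2dt^2+ds^2+r(s)^2d\Omega^2$, the scalar is $\phi(s)$ and the gauge potential is $V(s)dt$. Where $\dot r>0$, the metric functions of \cite{BH} are $N=\dot r^2$ and $\sigma=A/\dot r$. Since $Ar^2{\cal G}=8\frac{d}{ds}[\dot A(\dot r^2-1)]$, the reduced Lagrangian is
\[
L=2A(1+\dot r^2-\Lambda r^2)+4r\dot r\dot A-Ar^2\dot\phi^2+4\gamma\dot\phi\dot A(1-\dot r^2)+\frac{r^2\dot V^2}{2A}\ ,
\]
and the Maxwell equation gives $\dot V=QA/r^2$. By $\phi\to-\phi$ and a rescaling of lengths we set $\gamma=1$. We abbreviate
\begin{gather*}
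u=\dot r\ ,\quad H=\dot A/A\ ,\quad p=\dot\phi\ ,\quad v=u^2\ ,\quad Y=ruH\ ,\quad m=pH\ ,\\
b=r-2pu\ ,\quad c=1-v\ ,\quad e=1-2m\ ,\quad E=1-\Lambda r^2\ ,\quad z=\frac{Q^2}{4r^2}\ ,
\end{gather*}
so that $U=E-z$ and $rU'=2(E-1)+2z>2|U-1|$.

The momenta of $A$, $r$, $\phi$ are $4\Pi$, $4A\Sigma$, $4Aw$, with
\begin{equation}\label{mom}
\Pi=ru+pc\ ,\qquad \Sigma=u+bH\ ,\qquad w=Hc-\tfrac12r^2p\ .
\end{equation}
The equations of motion are
\begin{equation}\label{eom}
\dot\Pi=\tfrac12(U+v)-\tfrac14r^2p^2\ ,\qquad \dot\Sigma+H\Sigma=J\equiv uH+\tfrac12U'-\tfrac12rp^2\ ,\qquad \dot w=-Hw\ .
\end{equation}
They preserve the radial constraint
\begin{equation}\label{con}
U=v+2Y+2m(1-3v)-\tfrac12r^2p^2\ .
\end{equation}
Eliminating $p$ in favour of $w$, the constraint becomes
\begin{equation}\label{con2}
U=v+2Y+\frac{2}{r^2}\left[c(1-5v)H^2+4vwH-w^2\right].
\end{equation}
Written out, (\ref{eom}) reads
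\begin{equation}\label{matrix}
M\begin{pmatrix}\dot H+H^2\\ \dot u\\ \dot p\end{pmatrix}
=\begin{pmatrix}\frac12(U-v)-\frac14r^2p^2\\ \frac12U'-\frac12rp^2-uH\\ rup+\frac12r^2m\end{pmatrix},\qquad
M=\begin{pmatrix}0&b&c\\ b&e&-2uH\\ c&-2uH&-\frac12r^2\end{pmatrix}.
\end{equation}
Here $M=\partial(\Pi,\Sigma,w)/\partial(H,u,p)$, and we put
\[
D\equiv2\det M=r^2b^2-8uHbc-2c^2e\ .
\]
We need the solution of (\ref{matrix}) in two special cases. Using (\ref{con}), one finds
\begin{align}
u=0:&\quad D\dot u=f\equiv r^3U-U'+rp^2\ , && U=p(H+w)=\tfrac12r^2p^2+2pw\ ,\label{u0}\\
H=0:&\quad D\dot H=r\left[\tfrac12b\,rU'+2pu(P-c)\right], && P\equiv\tfrac12r^2p^2=v-U\ .\label{H0}
\end{align}
We also use the combinations $\zeta=\Sigma/r-w$ and $\Theta=r\Sigma-2\Pi$, which satisfy
\begin{equation}\label{alg}
r^2\zeta=ru(1+Y)+p\left(\tfrac12r^4-2Y\right),\qquad u\Theta+r=b(Y+c)\ .
\end{equation}
Equations (\ref{eom}) and (\ref{con}) give $\dot\Pi=u\Sigma+pw$ and
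\begin{equation}\label{ids}
\dot\Pi+H\Pi=U+2mv\ ,\quad \dot\zeta+H\zeta=k\equiv\frac{U'}{2r}-\frac{p^2}{2}-\frac{ve}{r^2}\ ,\quad \dot\Theta+H\Theta=2z-1-2m\ .
\end{equation}

By a {\it black hole} we mean a smooth solution on $s\geq0$, with $r>0$ and with $A>0$ for $s>0$, which has three properties.
\begin{itemize}
\item It has a regular horizon at $s=0$: the functions $r$ and $\phi$ are even, $A$ is odd, and $\dot A(0)=\kappa>0$. Then $Aw=\kappa$, so $w>0$.
\item It is approximately AdS: $r\to\infty$, while $H$ and $u/r$ tend to a common limit $h>0$. Then $p\to-2h^3$, $3h^2+10h^6=-\Lambda$ and $D/r^4\to(1+4h^4)(1+10h^4)$.
\item The radial equations do not degenerate: $D\neq0$. By the previous item, $D>0$ everywhere.
\end{itemize}
The last requirement is the usual one, since zeros of this determinant are the source of the finite radius singularities of Gauss-Bonnet models \cite{AP,SZ}. We identify solutions which differ by a rescaling of $t$ or by shifts of $\phi$ and $V$.

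\section{Black holes}

\subsection{Black holes for $\gamma=0$}

The RNAdS black holes exist for all $r_h>r_{ex}$ and have $T_H=U(r_h)/(4\pi r_h)$. For $Q^2<-1/(3\Lambda)$ this function has a non-degenerate maximum and a non-degenerate minimum. These separate stable small, unstable intermediate and stable large black holes \cite{CEJM}.

\subsection{Black holes for $\gamma>0$}

We begin at the horizon. Put $\epsilon=w^{-2}$, $\bar u=uw$ and $\bar p=pw$. Then $\bar H\equiv H/w=(1+\frac12r^2\epsilon\bar p)/(1-\epsilon\bar u^2)$. The quantities $v$, $uH$, $m$, $pu$ and $p^2$ are analytic in $(\epsilon,r,\bar u,\bar p)$ at $\epsilon=0$, and so is $\dot u$ if $D\neq0$. The constraint determines $\bar p=\frac12U-r\bar u+O(\epsilon)$. The remaining equations are
\begin{equation}\label{fuchs}
\frac{dr}{d\epsilon}=\frac{\bar u}{2\bar H}\ ,\qquad \epsilon\frac{d\bar u}{d\epsilon}=\frac{\dot u-uH}{2\bar H}=\frac{\Psi}{D}+O(\epsilon)\ ,
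\end{equation}
where
\begin{equation}\label{Psi}
\Psi=6r\bar u^2-(r^4-2+2U)\,\bar u+\tfrac12(r^3U-U')\ ,\qquad D|_{\epsilon=0}=-\partial\Psi/\partial\bar u\ .
\end{equation}
At a regular horizon $\bar u=\ddot r(0)$ is a root of $\Psi$, and $D>0$ selects the smaller root. This is the regularity condition of \cite{BH}: the quantity $\Delta$ there is $4r_h^4$ times the discriminant of $\Psi$, and $f_2=-16r_h^4(r_h^3U-U')$. Thus $f_2=0$ only means that $\ddot r(0)=0$. The derivative $d\phi/dr=\bar p/\bar u$ diverges there, but the solution is regular.

Near a simple root we may use $\Psi$ as a variable in place of $\bar u$, and then $\epsilon\,d\Psi/d\epsilon=-\Psi+O(\epsilon)$. This is a regular singular system of the standard type treated in \cite{BFM}. Its bounded solutions solve integral equations of the form $r=r_h+\int_0^\epsilon(\cdots)d\epsilon'$ and $\Psi=\epsilon^{-1}\int_0^\epsilon\epsilon'(\cdots)d\epsilon'$, with analytic integrands. These define a contraction for small $|\epsilon|$. There is therefore exactly one local solution, and it is analytic in $(\epsilon,r_h)$. Since $\dot\epsilon=2\bar H\sqrt\epsilon$, it has a regular horizon. In particular, {\it there is at most one black hole for each $r_h$.}

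\subsubsection{Restrictions on parameters}\label{sec:restr}

Let $W=rU'-r^4U$, so that $rf=r^2p^2-W$. The function $W/r^2=-2\Lambda+Q^2/(2r^4)-r^2U$ is positive for $r\leq r_{ex}$, and for $r\geq r_{ex}$ it decreases strictly to $-\infty$. Its only zero is $r_f$. The function $2U-W=2-4z+r^4U$ is negative for $r\leq r_{ex}$, has positive derivative for $r\geq r_{ex}$, and is positive at $r_f$. Its only zero is $r_*$. Hence $r_{ex}<r_*<r_f$.

Consider now a point with $u=0$, $H\geq0$ and $w\geq0$. We record two facts about the sign of $f$ there.
\begin{itemize}
\item[(F1)] {\it If $r\leq r_*$ and $w>0$, then $f<0$.} For $U>0$, (\ref{u0}) gives $p>0$ and $r^2p^2<2U\leq W$. For $U\leq0$ it gives $p\leq0$, so $r^2p^2=4m-2U\leq-2U<rU'\leq W$.
\item[(F2)] {\it For $r>r_*$, the condition $f>0$ is preserved when $r$ increases and $w$ decreases. It holds whenever $r\geq r_f$ or $w=0$.} Indeed, $p$ is the positive root of (\ref{u0}), so $f=f(r,w)$ with $\partial_wf<0$. For $r\geq r_f$ we have $W\leq0$. For $r_*<r<r_f$, the condition $f>0$ is equivalent to $4w<(2U-W)/\sqrt{W/r^2}$, whose right-hand side is positive and increasing.
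\end{itemize}

Suppose that a black hole has a point at which
\begin{equation}\label{trap}
r\leq r_*\ ,\qquad u<0\ ,\qquad H>0\ ,\qquad b>0\ .
\end{equation}
We show that none of the last three inequalities can fail at larger $s$. Consider the first point where one does.
\begin{itemize}
\item If $b=0$, then $pu>0$. So $p<0$, $e\geq1$ and $D=-2c^2e\leq0$, which is excluded.
\item If $H=0$ and $b>0$, then $p=-2w/r^2<0$ and $pu\geq0$. Moreover $rU'>2z>1$, because $z$ decreases with $r$ and $4z=2+r^4U>2$ at $r_*$. For $P\geq c$, (\ref{H0}) gives $\dot H>0$ at once. For $P<c$ we use $D=r^2b^2-2c^2>0$ to obtain
\[
2pu(c-P)=\frac{2\sqrt{2vP}}{r}(c-P)\leq\frac{2\sqrt2}{r}\sqrt{P(c-P)}\sqrt{vc}\leq\frac{c}{\sqrt2\,r}<\frac b2\ .
\]
So again $\dot H>0$, which is impossible at a first zero of $H$.
\item If $u=0$, then $\dot u<0$ by (F1), which is impossible as well.
\end{itemize}
Thus $r$ would decrease for ever, and no black hole contains a point satisfying (\ref{trap}).

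For $r_h<r_f$ the roots of $\Psi$ have opposite signs, so $u<0$ just outside the horizon. If $r_h\leq r_*$, then (\ref{trap}) holds there. Hence {\it every black hole has $r_h>r_*>r_{ex}$, whatever the coupling.} This is (A).

\subsubsection{Solutions with increasing areal radius}\label{sec:out}

Let a solution with $w\geq0$ start at $s=s_1$ from a radius $r_1>r_*$ with $r_1^4\geq64E(r_1)$. Then $r^4\geq64E$ for all $r\geq r_1$. Define $Z=\zeta+2\Pi/r_1^2$ and $\mu=2r^2/r_1^2\geq2$, so that
\begin{equation}\label{Z}
r^2Z=ru(1+\mu+Y)+p\left(\tfrac12r^4-2Y+\mu c\right).
\end{equation}
Assume that just to the right of $s_1$ we have $f(r,w)>0$ and
\begin{equation}\label{boot}
0<u<1\ ,\qquad H>0\ ,\qquad Y<\tfrac34E\ ,\qquad Z>0\ .
\end{equation}
We show that such a solution extends to an approximately AdS infinity with $D>0$.

\paragraph{The region $u<1$.} We first derive bounds from the non-strict version of (\ref{boot}), distinguishing the sign of $p$.
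\begin{itemize}
\item $p\geq0$. From $w\geq0$ we get $r^2p\leq2Hc$. Hence $2pu/r\leq4Y/r^4\leq3/64$, $4mv\leq3Y/32$ and $r^2p^2\leq2mc$. The constraint gives $U\geq\frac{61}{32}Y+\frac12r^2p^2$, so $Y<0.53E$ and $r^2p^2\leq2E$. Also $D\geq(61/64)^2r^4-6E-2>r^4/2$.

\item $p<0$. Here $u\neq0$ by (\ref{u0}), and we write $p=-\theta ru$. Then $Z\geq0$ gives $\theta r^4\leq\frac{128}{61}(1+\mu+Y)$. We have $(1+\mu)/r^2\leq3/8$ and $Y/r^2\leq3\sqrt E/32$, and also $\mu(1+\mu)/r^4\leq6/64$ and $\mu Y/r^4\leq3/128$. Therefore
\begin{equation}\label{theta}
\theta^2r^4\leq\left(\tfrac{12}{61}\right)^2(4+\sqrt E)^2<\tfrac15(4+E)\leq E\ ,\qquad \theta<\tfrac18\ ,\qquad \mu\theta<\tfrac14\ .
\end{equation}
In particular $r^2p^2<(4+E)/5$. The constraint reads
\begin{equation}\label{con3}
2Y(1-\theta+3\theta v)=U-v+\tfrac12\theta^2r^4v\ .
\end{equation}
Its right-hand side is at most $1.1E$, so $Y<0.63E$. Next,
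\[
D=r^4(1+2\theta v)^2-8Yc(1+2\theta v)-2c^2(1+2\theta Y)\geq r^4-9Y-2>r^4/2\ .
\]
Finally, (\ref{ids}) and (\ref{con3}) give
\[
r^2(\dot Z+HZ)=\left[E-1+z+(\mu-1)U\right]-\theta^2r^4v+2Y\left[1-\theta-(\mu-2)\theta v\right].
\]
This is positive by (\ref{theta}), since the first bracket is at least $2E-1\geq E$.
\end{itemize}
In both cases $p$ is bounded, and $H=w+\frac12r^2p+uY/r$ cannot blow up at finite $s$. The solution thus continues as long as (\ref{boot}) holds.

The only way to leave (\ref{boot}) is through $u=1$. We have just seen that $Y$ cannot reach $\frac34E$. By (F2), $u$ cannot return to zero. By (\ref{Z}), $Z=0$ requires $p<0$, and then $\dot Z>0$. At $H=0$ we have $p\leq0$, $b>2|p|u$ and $\frac12rU'>1-U=c+P$, so (\ref{H0}) gives $\dot H>0$.

The value $u=1$ is reached. Suppose it is not. If $r$ is bounded, then all variables and their derivatives are bounded at large $s$. So $u\to0$, while $D\dot u$ tends to a positive limit by (F2), a contradiction. If $r\to\infty$, then $\Pi=O(r)$. Where $r^2p^2\leq U$ we have $\dot\Pi\geq uU/4$, and for large $r$ this includes all points with $p<0$. Elsewhere $p>\sqrt U/r$ and $\dot\Pi=u\Sigma+pw\geq ubH\geq ur^2\sqrt U/4$. Hence $d\Pi/dr$ grows at least like $r^2$, which is again a contradiction.

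\paragraph{The region $u>1$.} Let $s_2$ be the first point with $u=1$. As long as $u\geq1$ and $H\geq0$, (\ref{mom}) gives $p\leq0$ and $b\geq r$. The first row of (\ref{matrix}) has the form
\[
b\dot u=\Gamma+O(u-1)\ ,\qquad \Gamma=\tfrac12(U-1)-w^2/r^2\ .
\]
Here $\Gamma(s_2)\geq0$ and $\Gamma$ increases strictly, so $u>1$ for $s>s_2$. At $s_2$ we have $\Theta+r=bY>0$, and by (\ref{ids})
\[
\frac{d}{ds}\left[A(\Theta+r)\right]=A\,(2z-2m+u-1+rH)>0\ .
\]
Thus $\Theta>-r$, and (\ref{alg}) yields $Y>u(u-1)\geq|c|/2$. It follows that $H$ stays positive and that
\[
D=r^2b^2+8|c|\,(Y+2|m|v)-2c^2-4c^2|m|\geq r^4\ .
\]

All terms on the right of (\ref{con2}) are now non-negative, apart from the bounded term $-2w^2/r^2$. Hence $v$, $Y$ and $|c|H$ are $O(r^2)$, and $p=O(1)$. The solution therefore exists for all $s$, and $r\to\infty$. By (\ref{ids}), $\frac{d}{ds}(A\Theta)\leq C(A+\dot A)$ for some constant $C$. Since $A$ increases and $\dot r\geq1$, this gives $\Theta=O(r)$. Then (\ref{alg}) shows that $H-u/r=O(1/r)$. Dividing (\ref{con2}) by $r^2$, we find that $u/r$ and $H$ tend to the positive root $h$ of $3h^2+10h^6=-\Lambda$.

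\paragraph{Behaviour at infinity.} Near this limit, (\ref{con2}) and the definition of $\Theta$ determine $u/r$ and $H$ as analytic functions of $1/r^2$, $w/r^2$ and $\Theta/r^2$. Indeed, the gradients of the two relations with respect to $(u/r,H)$ have signs $(+,+)$ and $(-,+)$. In the coordinates $(1/r,\,w/r^2,\,\Theta/r^2)$, infinity is an attracting equilibrium with eigenvalues $-h,-3h,-3h$. Equations (\ref{eom}) and (\ref{ids}) give $w=O(1/r)$ and $\Theta={\rm const}+O(1/r)$. After normalising $A$ and $\phi$ we obtain
\begin{equation}\label{asym}
N=h^2r^2+C_1+O(r^{-1})\ ,\qquad \sigma=1+O(r^{-2})\ ,\qquad \phi=-2h^2\ln r+O(r^{-2})\ ,
\end{equation}
in agreement with \cite{BHU,BH}. The basin of attraction is open. On it,
\begin{equation}\label{norm}
\ln A=\ln(hr)-\int_s^\infty\Big(H-\frac ur\Big)ds\ ,\qquad \phi=-2h^2\ln r-\int_s^\infty\Big(p+2h^2\frac ur\Big)ds
\end{equation}
are smooth functions of the initial point, because the integrands and their variations decay exponentially.

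\paragraph{Starting from a horizon.} Let $r_1=r_h\geq r_f$ with $r_h^4\geq64E$. Then $\Psi\geq0$ at $\bar u=0$, while at $r\bar u=\frac34E$ we have $r\Psi\leq\frac{27}{8}E^2+\frac32E-\frac14r^4E<0$. So the smaller root is simple and satisfies $0\leq r_h\bar u<\frac34E$. It vanishes only for $r_h=r_f$. In that case (\ref{u0}) and (\ref{fuchs}) give $\bar u=r_h\bar p^{\,2}\epsilon/(4D)+O(\epsilon^2)$ with $\bar p=U/2>0$. Hence $u>0$ near the horizon in all cases. Moreover $AZ$ vanishes at the horizon and increases near it, by (\ref{ids}). So (\ref{boot}) holds, and $f>0$ by (F2). Hence {\it each such $r_h$ is the radius of exactly one black hole}, which is (B).

\subsubsection{Solutions with a minimal sphere}\label{sec:throat}

From now on we assume (\ref{hyp}). Since $E=z$ at $r_{ex}$, it is equivalent to $r^4\geq64E$ for all $r\geq r_{ex}$. In view of (A) and (B), only the range $r_*<r_h<r_f$ remains. Here $u<0$ near the horizon.

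\paragraph{Bounds while $u<0$ and $r>r_*$.} Initially $p>0$ and $c>0$. As long as this holds, (\ref{mom}) gives $H\geq w+\frac12r^2p>0$, so $A\Pi$ increases from zero by (\ref{ids}). Then $pc=\Pi+r|u|$ cannot vanish. Hence $p$, $c$ and $H$ stay positive, and consequently $b\geq r$, $r^2p^2\leq2m$ and $D\geq r^4-2$.

The function $U'/(2rU)$ decreases for $r>r_{ex}$. Let $\nu=\frac12r_*^2+r_*^{-2}$ be its value at $r_*$. The quantity $A(\nu\Pi-\zeta)$ vanishes at the horizon, and its derivative is
\[
A\left[\nu U-\frac{U'}{2r}+\frac{p^2}{2}+\frac{v}{r^2}+2mv\Big(\nu-\frac1{r^2}\Big)\right]>0\ .
\]
So $\nu\Pi>\zeta$. Since $\nu r^2-\frac12r^4\leq1$ for $r\geq r_*$, (\ref{alg}) turns this into $(\nu r^2-1)\,r|u|<p\,(1-\nu r^2v)$. As $\nu r^2\geq33$, we obtain
\begin{equation}\label{b1}
v<\tfrac1{33}\ ,\qquad r|u|<\tfrac1{32}p\ ,\qquad |Y|<\tfrac1{32}m\ .
\end{equation}

Put $n=\frac12rU'$. Between $r_*$ and $r_f$ we have $r^4U\leq2n\leq(r^4+2)U$, and $2n<4E$ gives $U<1/16$. The constraint implies $U\geq m(\frac{15}{16}-6v)>\frac34m$. Since $v+2Y<0$, it also implies $U\leq2m-\frac12r^2p^2\leq2H^2/r^2$. Together with (\ref{b1}), these give
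\begin{equation}\label{b2}
\begin{gathered}
m<\tfrac1{12}\ ,\qquad r^3p<2.4\sqrt n\ ,\qquad |u|<0.002\sqrt n\ ,\\
b<1.001\,r\ ,\qquad r^2H^2\geq\tfrac{32}{33}n\ ,\qquad 0<r^2k<n\ .
\end{gathered}
\end{equation}
In particular nothing blows up, and exactly one of three cases occurs.
\begin{itemize}
\item[(i)] The radius reaches $r_*$. There $u<0$ by (F1), so (\ref{trap}) holds and the solution is not a black hole.
\item[(ii)] The function $u$ vanishes at some $r>r_*$. There $f\geq0$. If $f=0$, then $D\ddot u=\dot w\,\partial_wf>0$, which contradicts $u<0$ just before. So $f>0$, and (\ref{boot}) holds just afterwards. By Section \ref{sec:out}, the solution is a black hole and $r$ has exactly one minimum.
\item[(iii)] We have $u<0$ and $r>r_*$ for all $s$. Then $u\to0$, and $w\to0$ because $\dot w\leq-w^2$. By (\ref{u0}) the limiting radius obeys $f(r,0)=0$, so it equals $r_*$.
\end{itemize}
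In case (iii) the solution approaches the equilibrium
\begin{equation}\label{ads2}
r=r_*\ ,\qquad u=w=0\ ,\qquad H=r_*\sqrt{U(r_*)/2}\ ,\qquad p=2H/r_*^2\ .
\end{equation}
This is $AdS_2\times S^2$ with a scalar linear in proper distance. By (\ref{con2}), $(r,u,w)$ are coordinates near it, and $w$ decays at the rate $H$. In the invariant plane $w=0$ the linearisation has determinant $-\partial_rf/D<0$, so the equilibrium is a saddle.

Cases (i) and (ii) are open in $r_h$. By continuity from $r_h=r_*$, where $r$ drops below $r_*$ at once, (i) occurs near $r_*$. By continuity from $r_h=r_f$, where $u$ becomes positive at once, (ii) occurs near $r_f$. So (iii) occurs on a non-empty compact set of radii. It remains to show that this set is a single point.

\paragraph{Monotonicity in $r_h$.} The differential of the constraint is
\begin{equation}\label{dcon}
H\,d\Pi+u\,d\Sigma+p\,dw=J\,dr\ .
\end{equation}
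Since $D$ and $H$ do not vanish, we can use $x=r^2/2$, $\zeta$ and $w$ as local coordinates on the constraint surface. Then $\Pi_x=k/H$ and $\Pi_\zeta=-ru/H$. In terms of $\tau=-\ln w$, the equations of motion become $dx/d\tau=-\Pi_\zeta$ and $d\zeta/d\tau=\Pi_x-\zeta$. Let $\delta$ denote $\partial/\partial r_h$ at fixed $\tau$. It obeys
\begin{equation}\label{lin}
\frac{d}{d\tau}\begin{pmatrix}\delta x\\ -\delta\zeta\end{pmatrix}
=\begin{pmatrix}-\Pi_{x\zeta}&\Pi_{\zeta\zeta}\\ -\Pi_{xx}&\Pi_{x\zeta}-1\end{pmatrix}
\begin{pmatrix}\delta x\\ -\delta\zeta\end{pmatrix}.
\end{equation}
We claim that both off-diagonal entries are positive.

Take any curve of constant $w$ in the constraint surface, and let $\partial$ be the derivative along it. By (\ref{mom}),
\[
M(\partial H,\partial u,\partial p)^T=\xi\equiv(\partial\Pi-u\,\partial r,\ \partial\Sigma-H\,\partial r,\ rp\,\partial r)^T\ .
\]
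Differentiating (\ref{dcon}) along the curve gives
\begin{equation}\label{second}
H\partial^2\Pi+u\,\partial^2\Sigma-J\partial^2r=\tfrac12(U''-p^2)(\partial r)^2+2q(\xi)/D\ ,
\end{equation}
where $q(\xi)=-\frac12D\,\xi^TM^{-1}\xi$. Explicitly,
\[
q=\left(\tfrac12er^2+4vH^2\right)\xi_1^2-(r^2b-4uHc)\,\xi_1\xi_2+2(ec+2uHb)\,\xi_1\xi_3+(c\xi_2-b\xi_3)^2\ .
\]
We apply this to the two coordinate lines.
\begin{itemize}
\item Vary $\zeta$ at fixed $r$. Then $\xi=(r/H)(-u,H,0)^T$ and
\[
\frac{H^3D}{2r^2}\,\Pi_{\zeta\zeta}=H^2(1-3v)^2+r^2\left(\tfrac12v+Y-3mv\right)\geq H^2\left(1-12v-\tfrac1{16}\right)>0\ ,
\]
where we used (\ref{b1}) and $r^2m\leq2H^2$.
\item Vary $r$ at fixed $\zeta$. Then $\partial^2\Sigma=0$, $\partial^2\Pi=r^2\Pi_{xx}+k/H$ and $\xi=(rk/H-u,\ ue/r,\ rp)^T$. So
\[
r^4H\,\Pi_{xx}=-4z+ve+2r^2q/D\ .
\]
By (\ref{b2}), $0<\xi_1<1.02\sqrt n$, $r|\xi_2|<0.002\sqrt n$ and $0<r^2\xi_3<2.4\sqrt n$. Also $0<e<1$ and $|Y|<0.003$. The first two terms of $r^2q$ then add up to less than $0.53\,r^4n$, and the last two to less than $11n$. Hence $r^2q<(r^4-2)n\leq Dn$, and
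\[
r^4H\,\Pi_{xx}<-4z+v+2n=2(U-1)+v<0\ .
\]
\end{itemize}
This proves the claim. The same estimates apply at the equilibrium (\ref{ads2}).

By (\ref{alg}), $w\zeta$ is analytic in $(\epsilon,r_h)$. At the horizon it equals $U'(r_h)/(4r_h)$, which has negative derivative with respect to $r_h$. So $\delta x>0$ and $-\delta\zeta>0$ near the horizon, and (\ref{lin}) preserves these signs.

Let $r_0$ be a radius of type (iii). At the saddle the matrix in (\ref{lin}) has positive off-diagonal entries. Its unstable eigenvector therefore lies in the positive quadrant, while the components of its stable eigenvector have opposite signs. The variation at $r_0$ is thus transverse to the stable manifold, and it aligns with the unstable direction with $\delta r>0$. Solutions with $r_h$ slightly above $r_0$ leave the saddle along the unstable branch with $u>0$, and are of type (ii). Those with $r_h$ slightly below $r_0$ leave with $r<r_*$, and are of type (i).

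So the radii of type (iii) are isolated, and each has type (i) on its left and type (ii) on its right. Between two consecutive ones the type would have to change, which is impossible. Hence {\it there is exactly one threshold $r_0$, and black holes exist precisely for $r_h>r_0$.} Smooth dependence on $r_h$ follows from the horizon analysis and (\ref{norm}). This is (C).

Restoring $\gamma$ and expanding (\ref{radii}) at fixed $Q$ and $\Lambda$, we find
\[
r_0=r_{ex}+\frac{\gamma^2}{r_{ex}^3}+O(\gamma^4)\ ,\qquad r_f-r_*=\frac{2\gamma^4}{r_{ex}^7}+O(\gamma^6)\ .
\]
The bound (A) is therefore sharp at order $\gamma^2$. The interval $(r_0,r_f)$ is narrow, but we now show that the temperature drops to zero within it.

\subsubsection{Temperature and heat capacity}

With the normalisation (\ref{asym}), the temperature is $T_H=Aw/(2\pi)$. The Wald entropy \cite{Wald}, normalised to a quarter of the area for $\gamma=0$, is
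\[
S=\pi(r_h^2+2\gamma\phi_h)\ ,
\]
where $\phi_h$ is the horizon value of the scalar. The heat capacity is $C_Q=dS/d\ln T_H$ at fixed $Q$. It does not depend on the fixed additive constant chosen for $\phi$ in (\ref{asym}). In \cite{BH} the entropy is taken to be $\pi r_h^2$, in which case the heat capacity has the sign of $dT_H/dr_h$.

Write $\chi=(r,u)$, and let $\chi_0(\tau)$ be the unstable branch of the saddle with $u>0$ and $w=0$. It satisfies (\ref{boot}) near the saddle, so by Section \ref{sec:out} it extends to an approximately AdS infinity. This is a zero temperature solution with an infinite throat.

Fix a neighbourhood of the saddle in which the linearised flow at fixed $\tau$ preserves a narrow cone around the unstable direction and expands its vectors at a rate $\beta>0$. Fix a radius $r_e>r_*$ in this neighbourhood, and parametrise $\chi_0$ so that it reaches $r_e$ at $\tau=0$. By Section \ref{sec:throat}, there is a $\tau_1$ at which all solutions with $r_h$ close to $r_0$ lie in the neighbourhood, with $\delta\chi$ in the cone. For $r_h>r_0$, let $\tau_e(r_h)$ be the time at which the solution reaches $r_e$ after its minimum. As $r_h\to r_0$ we have $\tau_e\to\infty$, and $\chi(\tau_e+\tau)\to\chi_0(\tau)$ locally uniformly.

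Differentiating $r(\tau_e)=r_e$ gives $d\tau_e/dr_h=-\delta r/(dr/d\tau)$, which tends to $-\infty$. Put $\eta=\delta\chi/|d\tau_e/dr_h|$. Its $r$-component at $\tau_e$ equals $dr/d\tau$, so the cone property gives
\begin{equation}\label{eta}
|\eta(\tau)|\leq Ce^{-\beta(\tau_e-\tau)}\qquad{\rm for}\quad \tau_1\leq\tau\leq\tau_e\ .
\end{equation}
Any limit of $\eta(\tau_e+\tau)$ solves the equation linearised about $\chi_0$ and decays as $\tau\to-\infty$. It is therefore a multiple of $d\chi_0/d\tau$, and the $r$-component at $\tau=0$ shows that the multiple is one.

Now use $\tau_e$ as the parameter of the family. The exit point $(\chi(\tau_e),\,w=e^{-\tau_e})$ has derivative $(d\chi/d\tau-\eta,\,-w)$, which tends to zero. By (\ref{norm}), $\ln A$ and $\phi$ are smooth functions of the exit point, including at $w=0$. Hence
\begin{equation}\label{Tlim}
T_H\to0\ ,\qquad \frac{d\ln T_H}{d\tau_e}\to-1\ ,\qquad \frac{d\phi(\tau_e)}{d\tau_e}\to0\ .
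\end{equation}
In particular $dT_H/dr_h>0$ near $r_0$.

To find $\phi_h$ we integrate $d\phi/d\tau=p/H$. The contribution from $\tau<\tau_1$ is smooth in $r_h$, and $dr_h/d\tau_e\to0$. Therefore
\[
\frac{d}{d\tau_e}\left[\phi(\tau_e)-\phi_h\right]=\frac pH\Big|_{\tau_e}-\int_{\tau_1}^{\tau_e}\eta\cdot\partial_\chi\Big(\frac pH\Big)\,d\tau+o(1)\ .
\]
By (\ref{eta}) and dominated convergence, the integral tends to the total change of $p/H$ along $\chi_0$ between the saddle and $r_e$. The right-hand side thus tends to the value of $p/H$ at the saddle, which is $2/r_*^2$. Combining this with (\ref{Tlim}) and restoring $\gamma$, we obtain
\begin{equation}\label{CQ}
\frac{d\phi_h}{d\ln T_H}\to\frac{2\gamma}{r_*^2}\ ,\qquad C_Q\to\frac{4\pi\gamma^2}{r_*^2}\qquad{\rm as}\quad r_h\to r_0\ .
\end{equation}
This proves (D). The first limit is a finite coupling counterpart of the logarithm found for rotating black holes in \cite{LHY}. We see that {\it the smallest black holes have positive heat capacity, for either definition of the entropy.}

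Finally, fix $Q^2<-1/(3\Lambda)$ and let $\gamma\to0$. In terms of $\phi/\gamma$, the equations, the smaller root of (\ref{Psi}) and the attracting equilibrium at infinity are all analytic in $\gamma^2$ at $\gamma=0$, where $D=r^4$. So $T_H$ and $S$ converge with their derivatives to the RNAdS functions, on compact subsets of $r_h>r_{ex}$. The two non-degenerate extrema of $T_H$ persist. Hence {\it for small coupling there are stable small, unstable intermediate and stable large black holes, separated by divergences of $C_Q$.}

\section{Conclusions and Outlook}

We have proved and strengthened the numerical observation of \cite{BH} that charged black holes with shift-symmetric Gauss-Bonnet hair are larger than the extremal RNAdS solution. For $4|\gamma Q|\leq r_{ex}^3$ we have classified them. The line $f_2=0$ marks only the failure of the areal radius as a coordinate. The family passes smoothly through it and ends at zero temperature, and its smallest members have positive heat capacity. By (\ref{CQ}), the classical Wald entropy behaves like $(4\pi\gamma^2/r_*^2)\ln T_H$ and has no finite extremal limit.

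The constant in (\ref{hyp}) has not been optimised. Some restriction is necessary, because at larger coupling the discriminant of (\ref{Psi}) is negative on an interval of radii \cite{BH}. Beyond (\ref{hyp}) we have established only (A) and (B).

Our statements concern solutions with $D\neq0$. A second branch, attached to the larger root of (\ref{Psi}), is reported in \cite{BH}. Such a solution has $D<0$ at the horizon and $D>0$ at infinity, so it must contain a sphere on which the equations cannot be solved for the highest derivatives. We have not decided whether this sphere can be crossed smoothly for special parameters.

We have treated (\ref{action}) as an exact classical theory and have not examined dynamical stability. It would also be interesting to revisit the charged solutions with other coupling functions \cite{HPR,EK} in the proper distance gauge, to see whether some of their branches likewise continue as black holes with a minimal sphere.

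\end{document}
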